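\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof that Bohr-Sommerfeld Lagrangians\\ minimise convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V\'erine showed that a closed Bohr-Sommerfeld Lagrangian submanifold of a
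closed K\"ahler or symplectic manifold is the Morse-Bott minimum of a convex
exhausting function on the complement of a hyperplane section of any large
degree. We give a short proof of both cases. The convex function is a smoothed
maximum of two explicit functions, so the section defining the hypersurface
has to be compared with its model only in the uniform norm. In the symplectic
case, Moser's trick replaces Giroux's theory of quasiholomorphic sections, and
Donaldson's original transversality suffices.
\end{abstract}

Hyperplane sections of large degree can be made to miss a given closed
Lagrangian submanifold $Q$. Following work of Duval-Sibony \cite{DS95} in
$\C^n$, this was proved by Guedj \cite{Gue99} for projective manifolds, and by
Auroux-Gayet-Mohsen \cite{AGM01} for the symplectic hypersurfaces of Donaldson
\cite{Don96}. The complement of a complex hyperplane section carries
exhausting functions that are \emph{$\C$-convex}, that is, strictly
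plurisubharmonic. V\'erine \cite{Ver20} proved that one of them can be made to
reach its minimum exactly along $Q$, under the following hypothesis.

\begin{defi}
A closed symplectic manifold $(X,\omega)$ is \emph{integral} if the periods of
$\omega$ are integers. A Lagrangian submanifold $Q\subset X$ is
\emph{Bohr-Sommerfeld} if $\int_a\omega\in\Z$ for all $a\in\HH_2(X,Q;\Z)$.
\end{defi}

\begin{theo}[V\'erine]\label{th:K}
Let $Q$ be a closed Bohr-Sommerfeld Lagrangian submanifold of a closed
integral K\"ahler manifold $(X,\omega)$. There is a holomorphic line bundle
$L$ with first Chern class $[\omega]$ such that, for all large $k$, one can
find:
\begin{itemize}
\item a transversally vanishing holomorphic section of $L^k$ whose zero set
$Y$ is disjoint from $Q$;
\item an exhausting $\C$-convex function on $X\setminus Y$ for which $Q$ is a
Morse-Bott minimum, and whose other critical points are non-degenerate and
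finite in number.
\end{itemize}
\end{theo}

In a closed integral symplectic manifold, the corresponding notions are these.
\begin{itemize}
\item A \emph{symplectic hyperplane section of degree $k$} is a closed
symplectic submanifold $Y$ of codimension $2$ whose Poincar\'e dual is
$k[\omega]$.
\item A function $f$ on $X\setminus Y$ is \emph{$\omega$-convex} if $\omega$
has a primitive on $X\setminus Y$ whose $\omega$-dual vector field $Z$ is a
pseudogradient of $f$: for some $c>0$ and some Riemannian metric on $X$,
\begin{equation}\label{eq:pg}
\dd f(Z)\ge c\,(|Z|^2+|\dd f|^2).
\end{equation}
\end{itemize}
Giroux \cite{Gir17} proved that the complements of Donaldson's hypersurfaces
carry exhausting $\omega$-convex Morse functions. The symplectic counterpart
of Theorem~\ref{th:K} is a relative form of his result.

\begin{theo}[V\'erine]\label{th:S}
Let $Q$ be a closed Bohr-Sommerfeld Lagrangian submanifold of a closed
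integral symplectic manifold $(X,\omega)$. For all large $k$, one can find:
\begin{itemize}
\item a symplectic hyperplane section $Y$ of degree $k$ disjoint from $Q$;
\item an exhausting $\omega$-convex function on $X\setminus Y$ for which $Q$
is a Morse-Bott minimum, and whose other critical points are non-degenerate
and finite in number.
\end{itemize}
\end{theo}

By \eqref{eq:pg} the Liouville field vanishes on $Q$, so $Q$ is regular in the
sense of Eliashberg-Ganatra-Lazarev \cite{EGL15}.

The purpose of this note is to shorten the proofs. We keep the starting point
of \cite{Ver20}, which goes back to \cite{AGM01}: take a section $\sigma$ of
the prequantum bundle that peaks along $Q$, and perturb $\sigma^k$ to a
section $s$ cutting out $Y$. In the symplectic case, \cite{Ver20} takes $s$ to
be quasiholomorphic in Giroux's sense, which requires estimated transversality
for the derivative $\nabla's$ and a modification near each of its zeros. Two
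Weinstein structures are then glued at distance $k^{-1/2}$ from $Q$. In the
K\"ahler case, a different $\sigma$ is built from the Oka-Grauert principle and
an extension that is holomorphic to high order, and the gluing rests on
$\mathcal C^1$ estimates for the perturbation. The later approximation
theorems of Tiba \cite{Tib25} and Solomon-Yavetz \cite{SY26} also use such
extensions. Two observations let us dispense with all of this.

First, no gluing estimate is needed. We take a smoothed maximum of
$-\log|s|-1$ and a multiple of the squared distance to $Q$. This works as soon
as $\sup|s-\sigma^k|\le1/20$, and a single elementary $\sigma$ serves for both
theorems.

Second, for any of Donaldson's sections, $-\log|s|$ is already convex with
respect to the almost complex structure outside a tube about $Y$. The maximum
is therefore convex for a symplectic form that may differ from $2\pi k\omega$,
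but tames the same almost complex structure. Moser's trick, relative to $Q$,
removes the difference. In particular, we reprove Giroux's theorem instead of
using it.

Beyond textbook facts, we rely on two results, neither of which involves a
Lagrangian: the Donaldson-Auroux transversality theorem and H\"ormander's
$\mathrm L^2$ estimate (Theorems \ref{th:DA} and \ref{th:H}). The devices we
combine are classical. For smoothed maxima, see \cite[I.5.18]{Dem12}. The
approximate convexity of $-\log|s|$ underlies Donaldson's proof of the
Lefschetz hyperplane theorem \cite[Proposition 39]{Don96}, and the Liouville
form attached to $s$ is the one used in \cite{Gir17}. Moser's trick is used to
compare a symplectic form with the $\dd\dc$ of a convex function by McDuff
\cite{McD88} and Cristofaro-Gardiner \cite{CG26}. We do not know of an earlier
application of it to Giroux's theorem.

Section \ref{sec:BS} contains everything that is common to the two cases.
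Theorem \ref{th:S} is proved in Section \ref{sec:S}. Theorem \ref{th:K} is
proved in Section \ref{sec:K}, together with its variant for Hermitian
metrics.

\section{From a Bohr-Sommerfeld Lagrangian to a convex function...}
\label{sec:BS}

Let $(X,\omega)$ and $Q$ be as in Theorem \ref{th:S}. Fix an
$\omega$-compatible almost complex structure $J$, equal to the complex
structure in the K\"ahler case, and put $g=\omega(\cdot,J\cdot)$ and $g_k=kg$.
A $2$-form $\mu$ \emph{tames} $J$ if $\mu(v,Jv)>0$ for all $v\ne0$. Such forms
are non-degenerate and make up a convex set. We write
$\dc u=-\dd u\circ J$, and call $u$ \emph{$J$-convex} where $\dd\dc u$ tames
$J$. In the K\"ahler case this is $\C$-convexity. The notation $\alpha|_Q$
stands for the pull-back of a form to $Q$, and $C$ for positive constants
independent of $k$.

The first lemma is \cite[Lemma 6]{Ver20}, with a shorter proof.

\begin{lem}[The line bundle]\label{lem:L}
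There is a Hermitian line bundle $L\to X$ with a unitary connection $\nabla$
of curvature $-2\pi i\omega$ such that $L|_Q$ has a parallel unit section
$\tau$. In the K\"ahler case, $L$ is holomorphic and $\nabla$ is its Chern
connection.
\end{lem}

\begin{proof}
As $\omega|_Q=0$, the form $\omega$ defines a class in $\HH^2(X,Q;\R)$. This
class is integer-valued on $\HH_2(X,Q;\Z)$, so by universal coefficients it
comes from $\HH^2(X,Q;\Z)$. Hence it is the pull-back of the hyperplane class
by a smooth map $F:X\to\CP^\ell$ sending $Q$ to a point. In other words,
$\omega=F^*\omega_{\mathrm{FS}}+\dd\alpha$ with $\alpha|_Q=0$, where
$-2\pi i\omega_{\mathrm{FS}}$ is the curvature of $\mathcal O(1)$. Take
$L=F^*\mathcal O(1)$, subtract $2\pi i\alpha$ from the pulled-back connection,
and let $\tau$ be a constant unit section over $Q$. In the K\"ahler case the
curvature has type $(1,1)$, so the $(0,1)$-part of $\nabla$ is a holomorphic
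structure.
\end{proof}

We write $\nabla=\nabla'+\nabla''$ for the induced connection on $L^k$ and its
$J$-linear and $J$-antilinear parts. Higher derivatives also use the
Levi-Civita connection. Wherever a section $s$ of $L^k$ is non-zero, put
$u=-\log|s|$ and define a real $1$-form $\Lambda$ by
$\nabla s=-(\dd u+i\Lambda)\,s$. The curvature gives $\dd\Lambda$, and
$\dd u+i\,\dc u$ is $J$-linear, so
\begin{equation}\label{eq:basic}
\dd\Lambda=2\pi k\omega,\qquad \Lambda-\dc u=-2\im(\nabla''s/s).
\end{equation}

\begin{defi}[{\cite{Aur97}}]
Sections $s_k$ of $L^k$, given for all large $k$, are \emph{asymptotically
holomorphic} if, in the metric $g_k$,
\[
|s_k|+|\nabla s_k|+|\nabla^2s_k|\le C,\qquad
|\nabla''s_k|+|\nabla\nabla''s_k|\le Ck^{-1/2}.
\]
\end{defi}

\begin{lem}[The model]\label{lem:model}
There are an open neighbourhood $N$ of $Q$, a smooth function
$\varphi:X\to[0,1]$ and a smooth section $\sigma$ of $L$ such that:
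\begin{itemize}
\item $\varphi^{-1}(0)=Q$ is a Morse-Bott minimum, and $\varphi$ is $J$-convex
on $N$;
\item $\sigma=\tau$ on $Q$ and $\sigma=0$ outside $N$;
\item the powers $\sigma^k$ are asymptotically holomorphic.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho$ be the $g$-distance to $Q$. Choose $\varphi:X\to[0,1]$ positive off
$Q$ and equal to $\pi\rho^2$ on a thin tube $N$ about $Q$. At a point of $Q$,
we have $\dd\varphi=0$ and the Hessian of $\varphi$ is
$2\pi g(P\cdot,\cdot)$, where $P$ is the orthogonal projection onto
$TQ^\perp=J\,TQ$. So the minimum is Morse-Bott. Since $JP+PJ=J$, at such a
point
\[
\dd\dc\varphi(v,w)=2\pi\bigl(g(Pw,Jv)-g(Pv,Jw)\bigr)=2\pi g(Jv,w)
=2\pi\omega(v,w).
\]
After shrinking $N$, the function $\varphi$ is thus $J$-convex on $N$.
Moreover the closed form $2\pi\omega-\dd\dc\varphi$ is $O(\rho)$, so the
radial homotopy formula in $N$ gives it a primitive $\gamma=O(\rho^2)$.

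The unitary connection $\nabla+i(\dc\varphi+\gamma)$ on $L|_N$ is flat and
agrees with $\nabla$ over $Q$. As $N$ deformation retracts onto $Q$, the
section $\tau$ extends to a unit section over $N$ that is parallel for it. Let
$\sigma$ be the product of $e^{-\varphi}\tau$ with a cutoff function
$N\to[0,1]$, compactly supported and equal to $1$ near $Q$. Then, near $Q$,
\[
\nabla\sigma=-(\dd\varphi+i\,\dc\varphi+i\gamma)\,\sigma ,
\]
and $\dd\varphi+i\,\dc\varphi$ is $J$-linear. Hence, on all of $X$ and in the
metric $g$,
\[
|\sigma|\le e^{-\pi\rho^2},\quad |\nabla\sigma|\le C\rho,\quad
|\nabla^2\sigma|\le C,\quad |\nabla''\sigma|\le C\rho^2,\quad
|\nabla\nabla''\sigma|\le C\rho .
\]
Put $r=k^{1/2}\rho$. For $k\ge3$ we have $|\sigma|^{k-2}\le e^{-r^2}$, and the
Leibniz rule gives, in the metric $g_k$,
\begin{align*}
|\nabla\sigma^k|&\le Cre^{-r^2}, &
|\nabla^2\sigma^k|&\le C(1+r^2)e^{-r^2},\\
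|\nabla''\sigma^k|&\le Ck^{-1/2}r^2e^{-r^2}, &
|\nabla\nabla''\sigma^k|&\le Ck^{-1/2}(r+r^3)e^{-r^2}.
\end{align*}
The four functions of $r$ appearing here are bounded.
\end{proof}

\begin{lem}[The maximum]\label{lem:max}
Let $s$ be a section of $L^k$ with $\sup|s-\sigma^k|\le1/20$. Put
$Y=s^{-1}(0)$ and $u=-\log|s|$. Let $0<\eta\le1/20$, and suppose that $u$ is
$J$-convex on $K=\{|s|\ge\eta\}$ and has no critical point on
$T=\{0<|s|\le\eta\}$. Then $Y\cap Q=\emptyset$, and there is an exhausting
function $f:X\setminus Y\to\R$ such that:
\begin{itemize}
\item $f=\varphi$ near $Q$, and $f>0$ off $Q$;
\item $f$ is $J$-convex on $K$, and $f=u-1$ near $T$;
\item the critical points of $f$ off $Q$ are non-degenerate and finite in
number.
\end{itemize}
\end{lem}

\begin{proof}
Take a smooth convex function $m:\R\to\R$ equal to $\max(t,0)$ for
$|t|\ge1/2$. Then $m\ge0$ and $0\le m'\le1$. Set
\[
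f=\varphi+m(b),\qquad\text{where } b=u-1-\varphi .
\]
Clearly $f\ge\varphi$. On $Q$ we have $|s|\ge19/20$, so $Y$ misses $Q$,
$b<-1/2$ on $Q$, and $f=\varphi$ near $Q$. Where $0<|s|\le1/20$ we have
$b\ge\log20-2>1/2$. Hence $f=u-1$ near this set, which contains $T$ and all
the points of $X\setminus Y$ outside $N$. In particular $f$ is exhausting, and
is $J$-convex on $K\setminus N$. On $K\cap N$, the form
\[
\dd\dc f=(1-m'(b))\,\dd\dc\varphi+m'(b)\,\dd\dc u+m''(b)\,\dd b\wedge\dc b
\]
tames $J$, because both $\dd\dc\varphi$ and $\dd\dc u$ do, and
$(\dd b\wedge\dc b)(v,Jv)=\dd b(v)^2+\dd b(Jv)^2\ge0$.

There are no critical points of $f$ in $T$, and none near $Q$ except on $Q$.
The remaining ones thus form a compact subset of the open set
$\{|s|>\eta\}\setminus Q$. A $\mathcal C^2$-small perturbation with compact
support in this open set makes them non-degenerate, hence finite in number,
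and preserves the other properties.
\end{proof}

\section{...By way of Moser's trick}\label{sec:S}

In this section all norms are taken in the metric $g_k$. We use Donaldson's
transversality theorem \cite{Don96} in the form given to it by Auroux.

\begin{theo}[{\cite[Theorem 2]{Aur97}}]\label{th:DA}
Let $t_k$ be asymptotically holomorphic sections of $L^k$, and let
$\epsilon>0$. There are $\eta>0$ and asymptotically holomorphic sections $s_k$
such that, for all large $k$, we have $\sup|s_k-t_k|\le\epsilon$ and, at every
point where $|s_k|\le\eta$, the map $\nabla s_k$ is onto and
$|\nabla s_k|\ge\eta$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{th:S}]
Apply Theorem \ref{th:DA} to $t_k=\sigma^k$ and $\epsilon=1/20$. We may assume
$\eta\le1/20$. Take $k$ large, write $s=s_k$, and keep the notation
$Y,u,\Lambda,K,T$ of Section \ref{sec:BS}. Along $Y$ we have
$|\nabla''s|<|\nabla's|$, so $Y$ is symplectic \cite[Proposition 3]{Don96}. It
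is Poincar\'e dual to $c_1(L^k)=k[\omega]$.

\medskip\noindent\emph{Step 1: the function.}
Put $\Omega=2\pi k\omega=\dd\Lambda$ and $\beta=\Lambda-\dc u$. By
\eqref{eq:basic}, $\beta=-2\im(\nabla''s/s)$. Since $\eta$ does not depend on
$k$, asymptotic holomorphicity gives
\begin{equation}\label{eq:far}
|\beta|+|\dd\beta|\le Ck^{-1/2}\qquad\text{on }\{|s|\ge\eta/2\}.
\end{equation}
As $\Omega(v,Jv)=2\pi|v|^2$, the form $\dd\dc u=\Omega-\dd\beta$ tames $J$ on
$K$. On $T$ we have $|\nabla s|\ge\eta$, hence
\[
|\beta|\le Ck^{-1/2}|\nabla s|/|s|\qquad\text{and}\qquad
0<|\nabla s|/|s|\le2|\dd u|+|\beta|.
\]
For large $k$ it follows that
\begin{equation}\label{eq:near}
\dd u\ne0\quad\text{and}\quad|\beta|\le Ck^{-1/2}|\dd u|\qquad\text{on }T.
\end{equation}
So Lemma \ref{lem:max} applies and provides a function $f$.

\medskip\noindent\emph{Step 2: a symplectic form for which $f$ is convex.}
Fix a smooth function $\chi_0:\R\to[0,1]$, independent of $k$, equal to $0$
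near $(-\infty,\eta/2]$ and to $1$ near $[\eta,\infty)$. Put
$\chi=\chi_0(|s|)$, so that $|\dd\chi|\le C$, and define
\[
\Lambda_1=\chi\,\dc f+(1-\chi)\Lambda,\qquad \Omega_1=\dd\Lambda_1 .
\]
On $K$, the form $\Omega_1=\dd\dc f$ tames $J$. Near $T$ we have
$\Lambda_1=\Lambda-\chi\beta$, so $|\Omega_1-\Omega|\le Ck^{-1/2}$ on $T$ by
\eqref{eq:far}. Finally $\Omega_1=\Omega$ near $Y$. Thus $\Omega_1$ extends to
a symplectic form on $X$ that tames $J$.

Define $Z$ on $X\setminus Y$ by $\Omega_1(Z,\cdot)=\Lambda_1$. Then
\[
\dd f(Z)=\dc f(JZ)=\Omega_1(Z,JZ)+(\dc f-\Lambda_1)(JZ).
\]
On the compact set $K$ we have $\Lambda_1=\dc f$. The last term vanishes
there, and $|\dd f|=|\Lambda_1|$ is bounded by a multiple of $|Z|$, so
\eqref{eq:pg} holds on $K$ for some $c>0$. On $T$, \eqref{eq:near} gives
$|\dc f-\Lambda_1|=(1-\chi)|\beta|\le Ck^{-1/2}|\dd f|$. Together with
$|\Omega_1-\Omega|\le Ck^{-1/2}$, this yields
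\[
|\dd f|=\bigl(2\pi+O(k^{-1/2})\bigr)|Z|,\qquad
\dd f(Z)=\bigl(2\pi+O(k^{-1/2})\bigr)|Z|^2
\]
uniformly on $T$. Hence $Z$ is a pseudogradient of $f$ on all of
$X\setminus Y$.

\medskip\noindent\emph{Step 3: back to $\omega$.}
The form $\Lambda_1-\Lambda$ has compact support in $X\setminus Y$, and its
pull-back to $Q$ is exact. Indeed, $\Lambda_1=\dc\varphi=0$ at the points of
$Q$. Moreover $|s/\tau^k-1|\le1/20$ on $Q$, so $s=e^h\tau^k$ there for a
smooth function $h:Q\to\C$. As $\tau$ is parallel, $\Lambda|_Q=-\dd\im h$.

Extend $\im h$ to a function $H$ with compact support in $X\setminus Y$, and
put $\alpha=\Lambda_1-\Lambda-\dd H$. This is a $1$-form on $X$ that vanishes
near $Y$ and satisfies $\alpha|_Q=0$. For $0\le t\le1$, the form
\[
\Omega_t=\Omega+t\,\dd\alpha=(1-t)\Omega+t\,\Omega_1
\]
tames $J$, so it is symplectic, and $Q$ is Lagrangian for it. The vector field
$V_t$ defined by $\Omega_t(V_t,\cdot)=-\alpha$ therefore vanishes near $Y$ and
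is tangent to $Q$. Its flow $\psi_t$ preserves $Y$ and $Q$, and
\[
\tfrac{\dd}{\dd t}\psi_t^*\Omega_t
=\psi_t^*\bigl(\dd\alpha+\dd(\Omega_t(V_t,\cdot))\bigr)=0 .
\]
Thus $\psi_1^*\Lambda_1/2\pi k$ is a primitive of $\omega$ on $X\setminus Y$.
Its $\omega$-dual vector field is $\psi_1^*Z$, which is a pseudogradient of
$f\circ\psi_1$. Since $\psi_1(Q)=Q$, the function $f\circ\psi_1$ has all the
required properties.
\end{proof}

\begin{rem}[Giroux's theorem]
Without $Q$, start from any asymptotically holomorphic sections that are
transverse as in Theorem \ref{th:DA}, and let $f$ be a Morse perturbation of
$u$ supported in $\{|s|>\eta\}$. The three steps show that the complement of
the zero set itself carries an exhausting $\omega$-convex Morse function with
finitely many critical points.
\end{rem}

\section{...By way of H\"ormander's estimate}\label{sec:K}

Now $(X,\omega)$ is K\"ahler, of complex dimension $n$, and $L$ is
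holomorphic. Norms and integrals still refer to $g_k$. The only analytic fact
we need is the following uniform estimate, in which $Q$ plays no role.

\begin{prop}\label{prop:sup}
Let $\Pi$ be the $\mathrm L^2$-orthogonal projection onto the holomorphic
sections of $L^k$. For all large $k$, every smooth section $t$ of $L^k$
satisfies
\[
\sup|t-\Pi t|\le C\sup|\nabla''t| .
\]
\end{prop}

Estimates of this type are known (see \cite{Ber97,Del98}). We include a proof
below, after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{th:K}]
By Lemma \ref{lem:model} and Proposition \ref{prop:sup},
$\sup|\sigma^k-\Pi\sigma^k|\le Ck^{-1/2}$. For large $k$, the bundle $L^k$ is
very ample by Kodaira's theorem, so by Bertini's theorem the transversally
vanishing sections are dense among its holomorphic sections. Hence one of
them, $s$, satisfies $\sup|s-\sigma^k|\le1/20$.

By \eqref{eq:basic}, the function $u=-\log|s|$ satisfies $\dc u=\Lambda$, so
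$\dd\dc u=2\pi k\omega$ and $u$ is $\C$-convex on $X\setminus Y$. Also
$\nabla s=-(\dd u+i\,\dc u)s$, and $\nabla s\ne0$ near $Y$. So $u$ has no
critical point on $\{0<|s|\le\eta\}$ if $\eta$ is small; here $\eta$ may
depend on $k$. Lemma \ref{lem:max} now provides the required function $f$: it
is $\C$-convex on $K$, and equals $u-1$ elsewhere.
\end{proof}

We derive Proposition \ref{prop:sup} from H\"ormander's estimate, stated for
the solution of least norm.

\begin{theo}[{\cite[VIII.6.1 and VIII.6.5]{Dem12}, applied to
$E\otimes K_X^{-1}$}]\label{th:H}
Let $E$ be a holomorphic Hermitian line bundle over a closed K\"ahler manifold
$(X,\varpi)$, whose curvature satisfies $i\Theta(E)+\Ric(\varpi)\ge\varpi$.
Then every smooth section $v$ of $E$ orthogonal to the holomorphic sections
satisfies $\int|v|^2\le A\int|\nabla''v|^2$. The constant $A$ depends only on
the normalisation of the norms.
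\end{theo}

\begin{proof}[Proof of Proposition \ref{prop:sup}]
Put $v=t-\Pi t$, so that $\nabla''v=\nabla''t$, and fix $x\in X$. No constant
below depends on $x$. We first localise Theorem \ref{th:H} near $x$, using the
twisting trick of Donnelly-Fefferman \cite{DF83} as in \cite{BC00}. Embed $X$
smoothly in a Euclidean space, once and for all, and set
\[
w(y)=-\delta\sqrt{1+k\|y-x\|^2}.
\]
The function $\sqrt{1+\|\xi\|^2}$ has bounded first and second derivatives. So
does the map $y\mapsto k^{1/2}(y-x)$ on $(X,g_k)$, uniformly in $k$. We may
therefore fix $\delta>0$, independent of $k$, such that $|\dd\dc w|\le1$ and
$4A|\dd w|^2\le1$. The weight $e^w$ decays exponentially with the
$g_k$-distance to $x$, and $g_k$-balls of radius $R$ have volume at most
$CR^{2n}$. Hence $\int e^w\le C$.

Let $E$ be $L^k$ with the metric $e^{-w}|\cdot|^2$. Then
$i\Theta(E)=2\pi k\omega+\frac12\dd\dc w$, so Theorem \ref{th:H} applies with
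$\varpi=k\omega$ when $k$ is large. In $E$, the section $e^wv$ is orthogonal
to the holomorphic sections. Thus
\[
\int|v|^2e^w\le A\int|\nabla''v+v\,\dd''w|^2e^w
\le2A\int|\nabla''t|^2e^w+\frac12\int|v|^2e^w ,
\]
and therefore
\begin{equation}\label{eq:weighted}
\int|v|^2e^w\le C\sup|\nabla''t|^2 .
\end{equation}

It remains to pass to the value at $x$, as in \cite[Lemma 4.4]{HW68}. Let $h$
be a smooth function on the closed unit ball of $\C^n$. Apply the
Cauchy-Pompeiu formula to $\lambda\mapsto h(\lambda\zeta)$ on the unit disc,
and average over $\zeta$ in the ball. This shows that $h(0)$ differs from the
mean of $h$ by at most $C\sup|\dd''h|$, so
\begin{equation}\label{eq:cauchy}
|h(0)|\le C\bigl(\|h\|_{\mathrm L^2}+\sup|\dd''h|\bigr).
\end{equation}
By compactness of $X$, there are a holomorphic chart $z$ centred at $x$, of
uniform size and distortion, and a holomorphic frame $\nu$ of $L$ over it with
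$\bigl|\log|\nu|\bigr|\le C|z|^2$. (Multiply a frame from a fixed finite cover
by the exponential of a complex affine function of $z$.) The coordinate
$\zeta=k^{1/2}z$ identifies $B=\{|z|\le k^{-1/2}\}$, with the metric $g_k$,
with the unit ball up to bounded distortion. On $B$, both $|\nu^k|$ and $e^w$
lie between $C^{-1}$ and $C$. So \eqref{eq:cauchy} for $h=v/\nu^k$, together
with \eqref{eq:weighted}, gives $|v(x)|\le C\sup|\nabla''t|$.
\end{proof}

The variant of Theorem \ref{th:K} that closes \cite{Ver20} follows at once.

\begin{theo}[V\'erine]
In the setting of Theorem \ref{th:K}, for all large $k$, the bundle $L^k$ has
a positively curved Hermitian metric $\|\cdot\|$ and a transversally vanishing
holomorphic section $s$ such that $Q$ is a Morse-Bott minimum of
$-\log\|s\|$, all other critical points being non-degenerate.
\end{theo}

\begin{proof}
Take $s$, $u$ and $f$ from the proof of Theorem \ref{th:K}. The function
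$u-1-f$ vanishes near $Y$, so $\|\cdot\|=e^{u-1-f}|\cdot|$ is a smooth metric
on $L^k$, and $-\log\|s\|=f+1$. Its curvature form $i\Theta$ equals
$\dd\dc f$ off $Y$ and $2\pi k\omega$ near $Y$, so it is positive.
\end{proof}

\end{document}
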